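\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Kbar}{{\overline{K}}}

\numberwithin{equation}{section}

\title{Points of degree five on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove the conjecture of Cassels and Swinnerton-Dyer for points of degree five: over any field, a cubic hypersurface with a closed point of degree $5$ has a rational point. For cubic threefolds, we obtain the same conclusion in degrees $7$ and $8$.
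\end{abstract}

\maketitle

\section*{Introduction}
A cubic hypersurface over a field $k$ is the zero scheme $X\subset\PP^n_k$ of a form of degree $3$. Lines cut out zero-cycles of degree $3$ on $X$, so $X$ has a zero-cycle of degree $1$ exactly when it has a closed point of degree prime to $3$. The \emph{Cassels--Swinnerton-Dyer conjecture}, as formulated in \cite{Coray}, predicts that $X$ then has a $k$-point. It is the cubic counterpart of Springer's theorem \cite{Springer}, by which a quadric with a point of odd degree has a rational point.

In \cite{Coray}, Coray proved the conjecture over local fields. He also reduced the case of smooth cubic surfaces to points of degree $4$ and $10$ (see also \cite{CT}). Voisin \cite{Voisin} removed the degree $10$, and Alexeev and Schreieder \cite{AS} recently settled the degree $4$, completing the proof for surfaces. A closed point of degree $d$ lies in a linear space of dimension at most $d-1$, so their theorem covers points of degree $4$ in every dimension.

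The first case beyond surfaces is that of a point of degree $5$ which spans a $\PP^4$. The classical method is to pass a rational normal curve through the point and to take its residual intersection with $X$. Here this gives a cycle of degree $7$. In the other direction, Ma \cite{Ma} showed that a cubic threefold with a point of degree $7$ has a point of degree $1$, $2$, $4$ or $5$ (see \cite{Bal} for further results on the possible degrees). We know of no published work that excludes the last possibility. In Theorem~\ref{five}, we shall prove that a point of degree $5$ always gives a rational point, with no hypothesis on the dimension, the singularities or the ground field.

In Theorem~\ref{threefolds}, we shall deduce the conjecture for all points of degree less than $10$ on cubic threefolds. Another consequence is that a cubic form without zeros acquires none in a Galois extension of degree $2^a5^b$ (Corollary~\ref{galois}). We do not prove the conjecture in general.

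The proof replaces the five conjugate points by five others which lie in a hyperplane. We first attach to each point a tangent direction to $X$, in such a way that the five directions are the rows of a skew-symmetric matrix. This is a linear problem, so it can be solved over the ground field. In the generic case, the resulting scheme of length $10$ turns out to be a quadric section of a unique elliptic normal quintic $C$. The residual intersection of $C$ with $X$ is then a hyperplane section of $C$, and we are reduced to a cubic surface.

\section{Generalities on closed points of cubic hypersurfaces}\label{generalities}
This section reduces the problem to a generic situation in characteristic zero and reviews the known cases. Reductions of this kind were used for the same problem in \cite{Ma} and \cite{CT}.

A zero of a form will always mean a nontrivial zero. For positive integers $n$ and $d$, we write $\CS(n,d)$ for the following assertion:
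\begin{quote}
\emph{For every field extension $L/k$ of degree $d$, every cubic form in $k[x_0,\ldots,x_n]$ with a zero over $L$ has a zero over $k$.}
\end{quote}
We shall use five elementary facts.
\begin{enumerate}[(a)]
\item $\CS(n,2)$ holds. Indeed, the line spanned by a point of degree $2$ either lies in the cubic or meets it residually in a rational point.
\item $\CS(n+1,d)$ implies $\CS(n,d)$. Indeed, if $F$ has no zero over $k$, then its values at nonzero vectors over $k(t)$ have $t$-adic valuation divisible by $3$. Hence $F+tx_{n+1}^3$ has no zero over $k(t)$.
\item $\CS(d-1,d)$ implies $\CS(n,d)$ for all $n$. This follows from (b), since a vector of $L^{n+1}$ is an $L$-linear combination of $d$ vectors of $k^{n+1}$.
\item An effective zero-cycle of degree $e$ prime to $3$ contains a closed point whose degree is prime to $3$ and at most $e$.
\item If a form over a regular local ring $R$ has a zero over the fraction field, then its reduction has a zero over the residue field. For a discrete valuation ring, one scales the zero to be primitive. In general, one applies this successively along a regular system of parameters.
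\end{enumerate}

For $n\geq 2$, let $\mathcal I_{n,d}$ be the $\QQ$-variety of tuples $(F,p_1,\ldots,p_d)$, where $F$ is a cubic form defining a smooth hypersurface in $\PP^n$ and the $p_i$ are nonzero vectors with $F(p_i)=0$. The projection to the space of such forms is smooth with geometrically irreducible fibres. Thus $\mathcal I_{n,d}$ is irreducible, of dimension $\binom{n+3}{3}+nd$.

Let $K$ be a field of characteristic zero, $F\in K[x_0,\ldots,x_n]$ a cubic form, $L$ an \'etale $K$-algebra of degree $d$, and $p\in L^{n+1}$ a vector with $F(p)=0$. Let $p_1,\ldots,p_d\in\Kbar^{n+1}$ be the images of $p$ under the $d$ homomorphisms of $K$-algebras $L\to\Kbar$. We call $(F,p)$ a \emph{generic pair of type $(n,d)$} if $(F,p_1,\ldots,p_d)$ lies over the generic point of $\mathcal I_{n,d}$. In this case the hypersurface $X=V(F)$ is smooth. Moreover, the points $[p_i]$ are in linearly general position, and they form a subscheme $Z\subset X$ of degree $d$ defined over $K$.

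\begin{lemma}\label{reduction}
Let $n\geq2$ and $d\in\{4,5,7,8\}$. If $d=8$, assume $\CS(n,4)$. Suppose that $X(K)\neq\emptyset$ for every generic pair of type $(n,d)$. Then $\CS(n,d)$ holds.
\end{lemma}
\begin{proof}
Let $L/k$ be a field extension of degree $d$, and let $F\neq0$ be a cubic form over $k$ with a zero $\xi=(\xi_0,\ldots,\xi_n)$ over $L$. If $L/k$ is inseparable and the characteristic is $2$, then $L$ is quadratic over an intermediate field, and we conclude by $\CS(n,2)$ and $\CS(n,d/2)$. So we may assume that $L/k$ is separable, or that $d=\operatorname{char}k\in\{5,7\}$. In both cases, $L=k(\theta)$ for some $\theta$.

We first arrange that $\xi$ is a smooth point. Let $H$ be a nonzero form over $k$ of least degree $e$ such that $H(\xi)=0$, so that $1\leq e\leq3$. Suppose that all partial derivatives of $H$ are zero. Then $e=\operatorname{char}k\in\{2,3\}$ and $H=\sum a_jx_j^e$, so the $\xi_j^e$ are linearly dependent over $k$. In these characteristics $L/k$ is separable, and therefore the $\xi_j$ are linearly dependent too. This contradicts the minimality of $e$. After renumbering, we thus have $\partial_0H\neq0$, and minimality gives $\partial_0H(\xi)\neq0$. Choose $j$ with $\xi_j\neq0$. The form $F+t\,x_j^{3-e}H$ over $k(t)$ vanishes at $\xi$, while its derivative with respect to $x_0$ does not. By (e), a zero of this form over $k(t)$ gives a zero of $F$ over $k$. Replacing $L/k$ by $L(t)/k(t)$, we may therefore assume that $\partial_0F(\xi)\neq0$.

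Let $B$ be the affine scheme over $\ZZ$ of tuples $(f,g_0,\ldots,g_n,G)$, where $f$ is a monic polynomial in $T$ of degree $d$, the $g_j$ are polynomials of degree less than $d$, and $G$ is a cubic form, subject to the $d$ equations expressing that
\[
G(g_0,\ldots,g_n)\equiv0 \pmod f.
\]
Our data give a $k$-point of $B$, at which $f$ is the minimal polynomial of $\theta$, $g_j(\theta)=\xi_j$ and $G=F$. Let $b\in B$ be its image. At this point, the Jacobian matrix of the equations with respect to the coefficients of $g_0$ is the matrix of multiplication by $\partial_0F(\xi)$ on $L$, which is invertible. Hence the morphism from $B$ to an affine space over $\ZZ$ which forgets $g_0$ is \'etale at $b$. It follows that $\mathcal O_{B,b}$ is regular, that its fraction field $K$ has characteristic zero, and that the coefficients of $f,g_1,\ldots,g_n,G$ are algebraically independent over $\QQ$ in $K$.

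In particular, $f$ has distinct roots $\theta_1,\ldots,\theta_d$ in $\Kbar$. Since their Vandermonde matrix is invertible, the $nd$ elements $g_j(\theta_i)$ with $j\geq1$, together with the coefficients of $G$, are algebraically independent. Their number is $\dim\mathcal I_{n,d}$. So $G$ and the vector $(g_0,\ldots,g_n)$ over $K[T]/(f)$ form a generic pair, and $G$ has a zero over $K$ by hypothesis. By (e), it has a zero over the residue field of $b$, which embeds in $k$.
\end{proof}

The next two examples collect the known results that we need.

\begin{example}\label{four}
Alexeev and Schreieder proved that a cubic surface with a closed point of degree $4$ has a rational point \cite[Theorem~1.1]{AS}. We only use this for smooth surfaces in characteristic zero. Together with (a) and (d), it shows that $X(K)\neq\emptyset$ for every generic pair of type $(3,4)$; a direct argument is given in Remark~\ref{net}. By Lemma~\ref{reduction} and (c), $\CS(n,4)$ holds for all $n$.
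\end{example}

\begin{example}\label{normalcurves}
Consider a generic pair of type $(n,d)$ with $n+1\leq d\leq n+3$. By adding general $K$-points of $\PP^n$ to $Z$, we obtain $n+3$ points in linearly general position. They lie on a unique rational normal curve $R$ (see \cite[Theorem~1.18]{Harris}), which is therefore defined over $K$. If $R\subset X$, then an anticanonical divisor of $R$ is an effective cycle of degree $2$ on $X$, and $X(K)\neq\emptyset$. Otherwise, $R\cdot X-Z$ is an effective cycle of degree $3n-d$.

For $(n,d)=(3,5)$, this classical construction (see \cite{Coray}) gives a cycle of degree $4$. Hence $\CS(3,5)$ holds, by Example~\ref{four} and Lemma~\ref{reduction}. For $(n,d)=(4,7)$, it gives a cycle of degree $5$, as observed in \cite{Ma}.
\end{example}

\section{Elliptic quintics through five tangent vectors}\label{main}
Let $e_1,\ldots,e_d$ be a basis of a vector space, and let $S=(S_{ij})$ be a skew-symmetric $d\times d$ matrix whose off-diagonal entries are nonzero. We denote by $\Gamma_S\subset\PP^{d-1}$ the union of the $d$ subschemes of length $2$ given by
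\[
\Big[\,e_i+\varepsilon\sum_{j}S_{ij}e_j\,\Big],\qquad \varepsilon^2=0,\quad i=1,\ldots,d.
\]

\begin{lemma}\label{thickening}
Let $d\geq4$, and let $U$ be a nonempty Zariski open subset, defined over $\QQ$, of the space of skew-symmetric $d\times d$ matrices with nonzero off-diagonal entries. Let $(F,p)$ be a generic pair of type $(d-1,d)$. Then $X$ contains a subscheme $\Gamma$, defined over $K$, such that in the basis $p_1,\ldots,p_d$ we have $\Gamma_{\Kbar}=\Gamma_S$ for some $S\in U(\Kbar)$.
\end{lemma}
\begin{proof}
Consider the $K$-vector space
\[
W=\big\{v\in L^d\;:\; dF_p(v)=0,\quad \operatorname{Tr}_{L/K}(p\otimes v+v\otimes p)=0\big\},
\]
where the trace is applied to each entry of the matrix. An element of $L^d\otimes_K\Kbar$ is a tuple of vectors $(v_1,\ldots,v_d)$, and we write $v_i=\sum_jS_{ij}p_j$. The trace condition becomes $\sum_{i,j}(S_{ij}+S_{ji})\,p_i\otimes p_j=0$. Thus $W\otimes_K\Kbar$ is the space of skew-symmetric matrices satisfying
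\begin{equation}\label{linear}
\sum_{j\neq i}m_{ij}S_{ij}=0\quad(i=1,\ldots,d),\qquad\text{where } m_{ij}=dF_{p_i}(p_j).
\end{equation}
In the basis $p_1,\ldots,p_d$, the element $m_{ij}$ is the coefficient of $x_i^2x_j$ in $F$. These coefficients are arbitrary for a cubic through the coordinate points, and the general such cubic is smooth. So the $m_{ij}$, $i\neq j$, define a dominant morphism $\mathcal I_{d-1,d}\to\mathbb A^{d(d-1)}$. For our generic pair, they are therefore algebraically independent over $\QQ$.

Let $\mathcal M\subset\mathbb A^{d(d-1)}_\QQ$ be the open set of those $m$ for which the $d$ equations \eqref{linear} are linearly independent. Their solutions form a vector bundle $\mathcal W\to\mathcal M$. We claim that the open subset of $\mathcal W$ defined by $S\in U$ is nonempty. Take $S^0\in U(\QQ)$ and, with indices modulo $d$, put
\[
m_{i,i+1}=1/S^0_{i,i+1},\qquad m_{i,i+2}=-1/S^0_{i,i+2},
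\]
all other $m_{ij}$ being zero. Then $S^0$ solves \eqref{linear}. Since $d\geq4$, the unknown $S_{i,i+1}$ occurs only in the $i$-th equation, so $m\in\mathcal M$. This proves the claim.

The image of this open subset is a nonempty open subset of $\mathcal M$, so it contains the generic point. Hence $W\otimes_K\Kbar$ meets $U$. As $K$ is infinite, $W$ is Zariski dense in $W\otimes_K\Kbar$, and some $v\in W$ has its matrix in $U$. We take for $\Gamma$ the image of the closed immersion $\operatorname{Spec}L[\varepsilon]\to\PP^{d-1}_K$ given by $p+\varepsilon v$. It lies in $X$, because $F(p+\varepsilon v)=F(p)+\varepsilon\,dF_p(v)=0$.
\end{proof}

\begin{remark}\label{net}
For completeness, we deduce from Lemma~\ref{thickening} the result used in Example~\ref{four}. We claim no novelty here; nets of quadrics already appear in \cite{AS}. Let $d=4$ and put $y_{ij}=x_ix_j/S_{ij}=-y_{ji}$. The three quadrics
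\[
y_{ij}+y_{j4}+y_{4i},\qquad 1\leq i<j\leq3,
\]
vanish on $\Gamma_S$. At a common zero $x$, there are scalars $w_i$ with $y_{ij}=w_i-w_j$ for all $i\neq j$. If some coordinate of $x$ vanishes, then all the $w_i$ are equal and $x$ is a coordinate point. Otherwise, the relation $y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23}=0$ gives
\[
(S_{12}S_{34})^{-1}-(S_{13}S_{24})^{-1}+(S_{14}S_{23})^{-1}=0.
\]
Let $U$ be the open set where this equality fails. For $S\in U$, the three quadrics cut out a scheme of length $8$, which must be $\Gamma_S$. So the scheme $\Gamma$ of Lemma~\ref{thickening} is a complete intersection of three quadrics $Q_1,Q_2,Q_3$ over $K$. Then $F=\ell_1Q_1+\ell_2Q_2+\ell_3Q_3$ with linear forms $\ell_i$ over $K$, and these have a common zero in $\PP^3(K)$.
\end{remark}

We now turn to $d=5$. An \emph{elliptic normal quintic} is a smooth curve $C\subset\PP^4$ of genus $1$, embedded by a complete linear system of degree $5$. Over an algebraically closed field of characteristic zero, the homogeneous coordinate ring of $C$ is Cohen--Macaulay. The ideal $I_C$ is generated by five linearly independent quadrics $q_1,\ldots,q_5$, which are the signed $4\times4$ Pfaffians of a skew-symmetric $5\times5$ matrix $M$ of linear forms (see \cite{BE,Hulek}).

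\begin{lemma}\label{unique}
Let $C$ be as above, let $Q$ be a quadratic form not in $I_C$, and let $\Gamma=C\cap V(Q)$. Then $I_\Gamma=I_C+(Q)$, and $C$ is the only elliptic normal quintic of which $\Gamma$ is a quadric section.
\end{lemma}
\begin{proof}
The quotient of the coordinate ring of $C$ by $Q$ has depth $1$, so the ideal $I_C+(Q)$ is saturated. This proves the first assertion.

Let $V$ be the space of linear forms, and let $\Sigma\subset V\otimes(I_\Gamma)_2$ be the kernel of the multiplication map. We show that $(I_C)_2$ is the smallest subspace $N\subset(I_\Gamma)_2$ such that $\Sigma\subset V\otimes N$. This determines $C$ from $\Gamma$.

A relation $\ell Q+\sum\ell_jq_j=0$ forces $\ell$ to vanish on $C$, so $\ell=0$. Hence $\Sigma\subset V\otimes(I_C)_2$. Suppose that $\Sigma\subset V\otimes\ker\varphi$ for a nonzero linear functional $\varphi$ on $(I_C)_2$. Each row of $M$ gives an element $\sum_jM_{ij}\otimes q_j$ of $\Sigma$, so $M$ annihilates the nonzero constant vector $(\varphi(q_j))_j$. But $M$ has rank $4$ over the field of rational functions, with kernel spanned by $(q_j)_j$. So $(q_j)_j$ is proportional to a constant vector, which contradicts the linear independence of the $q_j$.
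\end{proof}

\begin{lemma}\label{dense}
There is a nonempty Zariski open set $U$ of skew-symmetric $5\times5$ matrices with nonzero off-diagonal entries, defined over $\QQ$, with the following property. For every point $S$ of $U$ over an algebraically closed field of characteristic zero, $\Gamma_S$ is a quadric section of an elliptic normal quintic.
\end{lemma}
\begin{proof}
Elliptic normal quintics are parametrized by a locally closed subscheme of a Hilbert scheme over $\QQ$. The triples $(S,C,Q)$ with $Q\notin I_C$ and $\Gamma_S\subset C\cap V(Q)$ thus form a constructible set over $\QQ$. For such a triple the inclusion is an equality, since both schemes have length $10$. By Chevalley's theorem, the matrices with the required property form a constructible set over $\QQ$. It suffices to show that its complex points are Zariski dense.

For $\tau$ in the upper half-plane, let $\wp$ be the Weierstrass function of $\Lambda=\ZZ+\tau\ZZ$. Let $s(u)=u^{-1}+\cdots$ be the meromorphic square root of $\wp(u)-\wp(1/2)$. Let $\Omega$ be the complex manifold of tuples
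\[
(\tau;\,z_1,\ldots,z_5;\,c_1,\ldots,c_5)
\]
with $z_1=0$, $c_i\neq0$, and $z_i-z_j\notin\frac12\Lambda$ for $i\neq j$. Since $s$ is odd, the formula
\begin{equation}\label{szego}
S_{ij}=c_ic_j\,s(z_i-z_j)\qquad(i\neq j)
\end{equation}
defines a holomorphic map $\sigma$ from $\Omega$ to the space of skew-symmetric $5\times5$ matrices. Both spaces have dimension $10$. We check in Section~\ref{computations} that
\begin{equation}\label{embedding}
u\longmapsto\big[c_1s(u-z_1):\cdots:c_5s(u-z_5)\big]
\end{equation}
embeds $\CC/\Lambda$ as an elliptic normal quintic $C$, sends $z_i$ to $[e_i]$, and exhibits $\Gamma_S$ as a quadric section of $C$.

The fibres of $\sigma$ are countable. Indeed, $S$ determines $\Gamma_S$, and hence $C$ by Lemma~\ref{unique}. The curve $C$ leaves countably many choices for $\tau$. Given $\tau$, there are finitely many isomorphisms $\CC/\Lambda\to C$ sending $0$ to $[e_1]$, and each of them determines the $z_i$ modulo $\Lambda$. Finally, \eqref{szego} determines $(c_1,\ldots,c_5)$ up to sign.

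By the constant rank theorem, applied at a point where the rank of $d\sigma$ is maximal, this rank is $10$. So the image of $\sigma$ has nonempty interior and is Zariski dense.
\end{proof}

\begin{remark}
The skew-symmetry of $S$ makes $\Gamma_S$ impose dependent conditions on quadrics. Lemma~\ref{dense} is thus a non-reduced analogue of the classical statement, going back to Bath, that ten general self-associated points of $\PP^4$ are a quadric section of an elliptic normal quintic (see \cite{EP}). The function $s(u-z)$ is the Szeg\H{o} kernel of an even theta characteristic (see \cite{Fay}). The skew-symmetry of its rational limit $1/(u-z)$ was used by Mestre \cite{Mestre} in a different problem on \'etale algebras.
\end{remark}

\begin{theorem}\label{five}
Let $k$ be any field, and let $X\subset\PP^n_k$ be any cubic hypersurface. If $X$ has a point over an extension of $k$ of degree $5$, then $X(k)\neq\emptyset$.
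\end{theorem}
\begin{proof}
By (c) and Lemma~\ref{reduction}, it suffices to show that $X(K)\neq\emptyset$ for a generic pair $(F,p)$ of type $(4,5)$. We apply Lemma~\ref{thickening} to the open set $U$ of Lemma~\ref{dense}. This gives a subscheme $\Gamma\subset X$, defined over $K$, such that $\Gamma_{\Kbar}$ is a quadric section of an elliptic normal quintic. By Lemma~\ref{unique}, this curve is stable under $\operatorname{Gal}(\Kbar/K)$. It therefore descends to a curve $C\subset\PP^4_K$.

The homogeneous ideal of a closed subscheme commutes with field extension. So we can choose a quadratic form $Q\in I_\Gamma\setminus I_C$ over $K$, and Lemma~\ref{unique} gives $I_\Gamma=I_C+(Q)$. Since $F\in I_\Gamma$, there is a linear form $\ell$ over $K$, possibly zero, such that
\begin{equation}\label{decomposition}
F\equiv\ell\,Q\pmod{I_C}.
\end{equation}
Let $H\subset\PP^4_K$ be a hyperplane on which $\ell$ vanishes. The scheme $C\cap H$ has length $5$, and it lies in $X$ by \eqref{decomposition}. By (d), the restriction of $F$ to $H\simeq\PP^3_K$ has a zero over an extension of $K$ of degree $1$, $2$, $4$ or $5$. By (a) and Examples~\ref{four} and \ref{normalcurves}, it has a zero over $K$.
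\end{proof}

\begin{theorem}\label{threefolds}
Let $k$ be any field, and let $X\subset\PP^4_k$ be any cubic threefold. If $X$ has a closed point of degree prime to $3$ and less than $10$, then $X(k)\neq\emptyset$.
\end{theorem}
\begin{proof}
In view of (a), Example~\ref{four} and Theorem~\ref{five}, we only have to prove $\CS(4,7)$ and $\CS(4,8)$. By Lemma~\ref{reduction}, we may work with generic pairs.

For a generic pair of type $(4,7)$, Example~\ref{normalcurves} gives either a $K$-point or an effective cycle of degree $5$ on $X$. By (d) and the cases already proved, $X(K)\neq\emptyset$. Hence $\CS(4,7)$ holds.

For a generic pair $(F,p)$ of type $(4,8)$, we use a rational normal quintic, as Ma does for fourfolds in \cite{Ma}. For $a\in L$, consider the eight vectors $(p_i,a_i)\in\Kbar^6$, where the $a_i$ are the images of $a$. Any five of the $p_i$ are independent, so the determinant of any six of these vectors is a nonzero linear form in $(a_1,\ldots,a_8)$. Since $K$ is infinite, we can choose $a$ so that none of these determinants vanishes. The eight points then lie on a unique rational normal quintic $R\subset\PP^5_K$.

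Forgetting the last coordinate gives a morphism $\pi:R\to\PP^4_K$ which sends the eight points to $Z$. The degree $e$ of $\pi^*\mathcal O(1)$ is $4$ if $R$ contains the centre of projection, and $5$ otherwise. If $\pi(R)\subset X$, then an anticanonical divisor of $R$ gives an effective cycle of degree $2$ on $X$. If not, we subtract the eight points from $\pi^*X$ and push forward, which gives an effective cycle of degree $3e-8\in\{4,7\}$ on $X$. In each case, $X(K)\neq\emptyset$ by (d) and the cases already proved.
\end{proof}

\begin{corollary}\label{galois}
A cubic form in any number of variables without zeros over a field $k$ has no zero over the following fields:
\begin{enumerate}[\rm(1)]
\item a Galois extension of $k$ of degree $2^a5^b$;
\item the function field of a smooth integral $k$-variety with a closed point of degree $5$, such as the Severi--Brauer variety of a central division algebra of degree $5$.
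\end{enumerate}
\end{corollary}
\begin{proof}
In (1), the Galois group is solvable by Burnside's theorem. So the extension is a tower of extensions of degree $2$ and $5$, and we apply (a) or Theorem~\ref{five} at each step. In (2), a zero over the function field would give, by (e), a zero over the residue field of the closed point. This is excluded by Theorem~\ref{five}.
\end{proof}

\begin{remark}
Lemma~\ref{thickening} holds for every $d\geq4$, but the parameter count of Lemma~\ref{dense} stops at $d=5$. The $d\times d$ matrices of the form \eqref{szego} depend on at most $2d$ parameters, and $2d<\binom d2$ for $d\geq6$. For this reason, our argument does not reach points of degree $7$ on cubics of dimension at least $4$. Nor does it treat general points of degree $10$ on cubic threefolds.
\end{remark}

\section{Explicit equations}\label{computations}
We first verify the properties of the map \eqref{embedding} that were used in Lemma~\ref{dense}. On $E=\CC/\Lambda$, the function $\wp(u)-\wp(1/2)$ has a double pole at $0$, a double zero at $1/2$, and no other zeros or poles. So it has a meromorphic square root $s$ on $\CC$ with residue $1$ at the origin. We have $s(-u)=\pm s(u)$, and the leading term shows that $s$ is odd. Likewise, $s(u+\omega)=\chi(\omega)s(u)$ for a character $\chi:\Lambda\to\{\pm1\}$. This character defines a line bundle $\eta$ of degree $0$ on $E$ with $\eta^{\otimes2}\simeq\mathcal O_E$.

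Let $D=z_1+\cdots+z_5$, as a divisor on $E$. The functions $x_i(u)=c_is(u-z_i)$ are sections of $\eta(D)$, and they are linearly independent because their poles are distinct. As $\eta(D)$ has degree $5$, they form a basis of its sections and embed $E$ as an elliptic normal quintic $C$. For $u=z_i+\varepsilon$, we have
\[
\frac{\varepsilon}{c_i}\sum_jx_j(u)\,e_j\;\equiv\; e_i+\frac{\varepsilon}{c_i^2}\sum_{j\neq i}S_{ij}\,e_j\pmod{\varepsilon^2},
\]
with $S$ as in \eqref{szego}. Thus $z_i$ maps to $[e_i]$, and the divisor $2D$ maps isomorphically onto $\Gamma_S$. Finally, $\mathcal O_C(2)\simeq\mathcal O_E(2D)$ and $C$ is projectively normal, so $2D$ is cut out by a quadric. This completes the proof of Lemma~\ref{dense}.

Although the proofs do not require it, the equations of $C$ can be written directly in terms of $S$. Put $z_0=u$ and $s_{ij}=s(z_i-z_j)$. For distinct $i,j,l\in\{1,\ldots,5\}$, consider
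\[
\Phi=s_{0i}s_{0j}s_{jl}s_{li}+s_{0j}s_{0l}s_{li}s_{ij}+s_{0l}s_{0i}s_{ij}s_{jl}.
\]
This is minus the sum of the products of $s$ along the three $4$-cycles on $\{0,i,j,l\}$, so it is symmetric in the four points. As a function of $u$, it is elliptic with at most simple poles, and the residues cancel. Hence $\Phi$ depends only on $\tau$. It is nonzero, because $[x_i:x_j:x_l]$ embeds $E$ as a plane cubic, which lies on no conic. With $w_i=c_i^2$, it follows that the ten quadrics
\[
Q_{ijl}=\frac{S_{jl}S_{li}\,x_ix_j+S_{li}S_{ij}\,x_jx_l+S_{ij}S_{jl}\,x_lx_i}{w_iw_jw_l}
\]
all take the same value $\Phi$ at $(x_1(u),\ldots,x_5(u))$. Each of them therefore cuts out $\Gamma_S$ on $C$. The six quadrics $Q_{ij5}$ are linearly independent, so their differences span $(I_C)_2$.

It remains to express the $w_i$ in terms of $S$. Let $A$ be the skew-symmetric matrix with off-diagonal entries $1/S_{ij}$. Its $4\times4$ Pfaffians are nonzero multiples of $\Phi$, so its kernel is a line. The residue theorem for the elliptic function $\prod_{l\neq i}s(u-z_l)$ gives
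\[
\sum_{j\neq i}\ \prod_{l\neq i,j}s_{jl}=0\qquad(i=1,\ldots,5),
\]
where $j$ and $l$ run over $\{1,\ldots,5\}$. This says that the vector with entries $w_j^{-1}\prod_{l\neq j}S_{jl}$ spans $\ker A$. So $S$ determines the $w_j$ rationally, up to a common factor.

In summary, for a generic pair, the hyperplane in the proof of Theorem~\ref{five} is found by linear algebra alone. One takes a general $K$-rational solution $S$ of \eqref{linear}, computes the kernel of $A$ and the quadrics $Q_{ijl}$, and then solves \eqref{decomposition} for $\ell$.

\end{document}
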